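# Candidate nomination is hard for every Pareto-efficient majoritarian rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Possible President problem, every party nominates one of its candidates, and we ask whether a given party can win. The problem has so far been proved hard for particular voting rules. We show that its hardness follows from two axioms: unless FPT = W[1], *no* Pareto-efficient rule that depends only on the majority graph admits a polynomial-time algorithm. The theorem is tight in two ways. Some such rule admits a quasi-polynomial algorithm, so NP-hardness cannot be expected. Without Pareto efficiency, even a Smith-consistent rule admits a polynomial-time algorithm. We also prove NP-hardness, with four voters and parties of size two, for a second axiomatic class, which contains every refinement of Maximin, Llull and Schulze.

## 1 Introduction

The outcome of an election depends on who stands in it, and this is decided by the parties. A party that knows the voters' preferences will first want to know whether any combination of nominees lets it win. This is the Possible President problem of Faliszewski et al. [9].

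Schlotter and Cechlárová [19] analysed the problem for two Condorcet-consistent rules, Copeland and Maximin, and found it intractable except in very small electorates. Such results leave open whether the hardness comes from the way these rules compute scores, or from the principles they are meant to respect. We answer this question for all rules that are based on the majority graph.

**Related Work.** Possible President is NP-hard for Plurality [9, 17], for many other scoring rules [4, 20], for Copeland$^\alpha$ and Maximin [4, 19], and for Schulze's rule, as shown by Rothe and Woitaschik and refined in [5]. The companion problem Necessary President is treated in [6]. Lisowski [15] studied nominations in tournaments, including under the uncovered set, and observed that possible Condorcet winners can be found in polynomial time.

For some other election problems, such as weighted voter control [10], hardness is known for all Condorcet-consistent rules. Such proofs arrange for the relevant elections to have a Condorcet winner, so that the rule's choice is known. Lisowski's observation blocks this approach for nominations. We have to use elections in which the axioms do not determine the winner.

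**Our contribution.** Our main result is the following. Definitions are given in Section 2.

**Theorem 1.** *Let $f$ be any Pareto-efficient majoritarian voting rule. If Possible President for $f$ is solvable in polynomial time, then* FPT = W[1].

The proof applies to every tournament solution contained in the uncovered set. These include the Copeland, Slater, Markov, Banks, minimal covering, bipartisan and tournament equilibrium sets [2]. Theorem 1 cannot be strengthened to NP-hardness unless all of NP is solvable in quasi-polynomial time, and Pareto efficiency cannot be dropped from it:

**Theorem 2.** *There are majoritarian, Condorcet-consistent rules $f_1$ and $f_2$ such that*

*(a) $f_1$ is Pareto-efficient, and Possible President for $f_1$ is solvable in quasi-polynomial time;*

*(b) $f_2$ is Smith-consistent, and Possible President for $f_2$ is solvable in polynomial time.*

Our last result concerns rules that may use the ballots in any way.

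**Theorem 3.** *Let $f$ be any voting rule that never elects a candidate reachable from another, undefeated candidate by a path of defeats. Then Possible President for $f$ is NP-hard under polynomial-time Turing reductions, even with four voters and parties of size at most two.*

| Requirement on the rule | Best complexity attained by such a rule |
|---|---|
| Majoritarian and Smith-consistent | polynomial (Theorem 2b) |
| Majoritarian and Pareto-efficient | quasi-polynomial (Theorem 2a); not polynomial unless FPT = W[1] (Theorem 1) |
| The condition of Theorem 3 | NP-hard (Theorem 3) |

*Table 1: Summary of our results.*

**Techniques.** We treat the rule as a black box and maintain a tournament in which it elects some candidate $p$. A counting argument finds one of three patterns among the arcs that help $p$ reach its opponents, and each pattern lets us encode a clique problem. If the rule accepts a nomination that encodes no clique, we obtain a tournament in which $p$ wins with fewer such arcs, and we start again.

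## 2 Preliminaries

We write $[i]=\{1,\dots,i\}$. See [7] for parameterized complexity and [8] for graph theory.

**Elections.** An election consists of a finite set of candidates and a finite set of voters, each with a strict linear order over the candidates. Candidate $a$ *defeats* $b$, written $a\to b$, if more than half of the voters prefer $a$ to $b$. These arcs form the *majority graph*.

When the candidates are partitioned into *parties*, a *nomination* selects one candidate from each party. Restricting all preferences to the nominees gives the *reduced election*.

> Problem **Possible President** for a voting rule $f$:
> **Input:** An election, a partition of its candidates into parties, and a party $P^\star$.
> **Question:** Is there a nomination such that $f$ selects the nominee of $P^\star$ in the reduced election?

This is the nonunique-winner model of [9] and [5], whereas [19] asks for a unique winner. The two models agree for resolute rules.

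**Voting rules.** A voting rule assigns a nonempty set of winners to every election. It is

- *majoritarian* if the winners depend only on the majority graph and are preserved by isomorphisms of majority graphs;
- *Pareto-efficient* if it never selects a candidate to whom all voters prefer one and the same other candidate;
- *Condorcet-consistent* if a candidate who defeats all others is always the only winner;
- *Smith-consistent* if every winner can reach every other candidate by a path whose steps are defeats or ties.

Smith-consistency implies Condorcet-consistency.

By McGarvey's construction [16], every tournament is the majority graph of an election, computable in polynomial time, in which all margins equal 2. For majoritarian rules we may therefore describe instances by tournaments and write $f(T)$.

A *king* of a tournament is a vertex that reaches every other vertex in at most two steps. The kings form the *uncovered set*. The next lemma is due to Brandt, Geist and Harrenstein [3]; we include a proof.

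**Lemma 1.** *If $f$ is majoritarian and Pareto-efficient, then $f(T)$ consists of kings for every tournament $T$.*

*Proof.* If $p$ is not a king, then some $x$ defeats $p$ and everyone whom $p$ defeats. Take a McGarvey election for $T-p$ with at least two voters, and insert $p$ directly below $x$ in every list. The majority graph now agrees with $T$, except on the pairs $\{p,z\}$ with $x\to z\to p$ in $T$.

For each such $z$, add two copies of each of the lists
$$x,z,p,\overrightarrow{R}\qquad\text{and}\qquad \overleftarrow{R},z,x,p,$$
where $\overrightarrow R$ lists the remaining candidates and $\overleftarrow R$ is its reverse. This raises the margins of $z$ and $x$ over $p$ by 4 and changes no other margin. The majority graph is now $T$, and all voters prefer $x$ to $p$. Hence $p\notin f(T)$. ∎

**Known results.** We use the following facts.

1. Multicolored Clique is W[1]-hard with parameter $k$ [7]. It asks whether a graph $G$ with vertex classes $U_1,\dots,U_k$ has a clique containing one vertex from each class.
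2. 3-Dimensional Matching is NP-complete [11]. Given $\mathcal R\subseteq[N]^3$, it asks for $N$ triples of $\mathcal R$ that use every value in every coordinate.
3. A graph on $v$ vertices with no $K_k$ minor has at most $2^kv$ edges (Mader; see [8]).
4. One can find a $K_k$ minor, or decide that there is none, in FPT time with parameter $k$ [18].

## 3 Pareto-efficient majoritarian rules

This section proves Theorem 1. Fix an instance $(G,k)$ of Multicolored Clique with $\nu$ vertices and $k\ge2$. We may assume that any two classes are joined by some edge. By a *clique* we always mean a solution of this instance.

Sections 3.1–3.3 provide three ingredients, and Section 3.4 combines them.

### 3.1 A Covering Problem with a Gap

We first turn $G$ into a covering problem in which selecting several sets from a family is no more useful than selecting one. The use of error-correcting codes for this purpose comes from [12, 13]; see also [14].

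**Lemma 2.** *In FPT time we can construct a set $\Omega$ and nonempty families $\mathcal F_1,\dots,\mathcal F_r$ of subsets of $\Omega$, where $r=\binom k2+k^7$, with the following properties.*

*(i) If $G$ has a clique, then $\Omega$ can be covered using one set from each family.*

*(ii) If $\Omega$ can be covered using at most $k$ sets from each family, then $G$ has a clique.*

*Proof.* Let $\ell=k^7$, and choose a prime $q$ with $\max\{\ell,\nu^{1/k}\}\le q\le4\ell\nu^{1/k}$. Assign to the vertices $u$ of $G$ distinct polynomials $\varphi_u$ of degree less than $k$ over $\mathbb F_q$.

A *test* is a tuple $(a,b,\alpha,\beta)$ with $1\le a<b\le k$ and $\alpha,\beta\in\mathbb F_q$. An element of $\Omega$ consists of an index $j\in[\ell]$ and a list of $k$ tests, with repetitions allowed. Thus $|\Omega|\le\ell(4k\ell)^{2k}\nu^2$. There are two kinds of families.

- For each pair $a<b$, one family contains a set $S_{uv}$ for every edge $uv$ with $u\in U_a$ and $v\in U_b$. An element with index $j$ belongs to $S_{uv}$ if its list contains $(a,b,\varphi_u(j),\varphi_v(j))$.
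- For each $j\in[\ell]$, one family contains a set $S_{j,z}$ for every $z\in\mathbb F_q^k$. It consists of the elements with index $j$ whose list contains no test of the form $(a,b,z_a,z_b)$.

Since $q^k\le(4\ell)^k\nu$, the construction takes FPT time.

(i) Let $u_1,\dots,u_k$ be a clique. Select the sets of its edges. For each $j$, select $S_{j,z}$ with $z_a=\varphi_{u_a}(j)$ for all $a$. An element with index $j$ that lies outside $S_{j,z}$ lists some test $(a,b,z_a,z_b)$, so it belongs to $S_{u_au_b}$.

(ii) We may assume that at least one set is selected from each family. The selected edges have at most $k^3$ endpoints, and two distinct polynomials agree at fewer than $k$ points. Hence there is an index $j\in[\ell]$ at which the polynomials of all these endpoints take distinct values.

Call a test $(a,b,\alpha,\beta)$ *supported* if some selected edge $uv$ with $u\in U_a$ and $v\in U_b$ has $\varphi_u(j)=\alpha$ and $\varphi_v(j)=\beta$. Suppose that for every selected $S_{j,z}$, some test $(a,b,z_a,z_b)$ is unsupported. List one such test for each $z$, repeating tests to reach length $k$. The resulting element with index $j$ lies in no selected set, a contradiction.

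So for some $z$, all tests $(a,b,z_a,z_b)$ are supported. For each $a$, the endpoints in $U_a$ of the supporting edges all take the value $z_a$ at $j$, and therefore coincide. These $k$ vertices form a clique. ∎

### 3.2 Unbalanced Tournaments

Next we need a tournament in which every possible winner has more opponents than intermediaries through which to reach them.

Define a tournament $D$ on 36 vertices, divided into six blocks, by the first three columns of Table 2. Arcs inside a block are arbitrary.

This tournament is not ours. It is the converse of an example that we recall as due to D. Dzitsoev, refuting a matching version of the second neighbourhood conjecture proposed in [1]. The table verifies everything we need from it.

| Block $b$ | Size | Defeated by blocks | $X(b)$ | Total size | $Y(b)$ | Total size |
|---|---|---|---|---|---|---|
| 0 | 7 | 1, 4, 5 | 1, 4, 5 | 15 | 2, 3 | 14 |
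| 1 | 3 | 3, 4, 5 | 4, 5 | 12 | 2 | 11 |
| 2 | 11 | 0, 1, 3 | 0, 1, 3 | 13 | 4, 5 | 12 |
| 3 | 3 | 0, 4 | 0 | 7 | 1, 5 | 6 |
| 4 | 9 | 2, 5 | 2, 5 | 14 | 0, 1, 3 | 13 |
| 5 | 3 | 2, 3 | 2 | 11 | 0, 1 | 10 |

*Table 2: The blocks in $X(b)$ defeat $b$. The set $Y(b)$ contains every block that is defeated by $b$ and defeats a block in $X(b)$.*

For a vertex $u$ in block $b$, let $X(u)$ and $Y(u)$ be the unions of the blocks in $X(b)$ and $Y(b)$, respectively. Then $|X(u)|=|Y(u)|+1\le15$.

We now nest $D$, in the way that the flat elections of [19] nest a directed triangle. Let $T_{r,s}$ be the tournament on $W=V(D)^r\times[s]$ in which two vertices are compared at the first coordinate where they differ. We use $D$ in the first $r$ coordinates and the natural order in the last.

**Lemma 3.** *For every $p\in W$ there are pairwise disjoint sets $X_1,Y_1,\dots,X_r,Y_r\subseteq W\setminus\{p\}$ such that, for each $i\in[r]$:*

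*(a) $|X_i|=|Y_i|+s_i\le15s_i$ for some $s_i\ge s$;*

*(b) every $x\in X_i$ defeats $p$, and every $z$ with $p\to z\to x$ belongs to $Y_i$.*

*Proof.* Among the vertices that agree with $p$ in the first $i-1$ coordinates, let $X_i$ consist of those whose $i$-th coordinate lies in $X(p_i)$. Define $Y_i$ likewise from $Y(p_i)$. These sets are pairwise disjoint, (a) holds with $s_i=36^{r-i}s$, and every $x\in X_i$ defeats $p$.

Let $p\to z\to x$ with $x\in X_i$, and let $j$ be the first coordinate where $z$ differs from $p$.

- If $j<i$, then $x$ and $p$ compare with $z$ in the same way, so $x\to z$.
- If $j>i$, then $x_i\to p_i=z_i$, so again $x\to z$.

Hence $j=i$ and $p_i\to z_i$. As $x_i\to p_i$, we have $z_i\ne x_i$, and so $z_i\to x_i$. Table 2 now gives $z_i\in Y(p_i)$. ∎

### 3.3 Three Unavoidable Patterns

Consider a bipartite graph with sides $X$ and $Y$. A *cherry* $(y;x,x')$ consists of a *centre* $y\in Y$ and two distinct neighbours $x,x'\in X$, its *leaves*.

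**Lemma 4.** *Let $N,M\ge1$, and put $\kappa=2^k$, $L=(60\kappa)^2N$ and $s=4^{\kappa+1}LM$. Let $B$ be a bipartite graph with sides $X$ and $Y$, where $|X|=|Y|+s'\le15s'$ for some $s'\ge s$. Then we can find one of the following in FPT time with parameter $k$:*

*(A) a $K_k$ minor of $B$;*

*(B) vertex-disjoint cherries $(y_g;x_g,x'_g)$, $g\in[N]$, such that all $x_g$ have the same degree in $B$, and all $x'_g$ have the same degree in $B$;*

*(C) $M$ vertices of $X$ that have the same neighbourhood, which has size less than $k$.*

*Proof.* Suppose that $B$ has no $K_k$ minor. Then it has at most $30\kappa s'$ edges. Hence the set $X'$ of vertices in $X$ with degree at most $60\kappa$ satisfies $|X'|\ge|Y|+s'/2$.

Greedily take a maximal family of vertex-disjoint cherries with leaves in $X'$. If it has at least $L$ members, then $N$ of them have the same ordered pair of leaf degrees, which gives (B).

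Otherwise, let $Z$ be the set of their centres, so $|Z|<L$. Remove their leaves from $X'$. By maximality, every vertex of $Y\setminus Z$ has at most one neighbour among the remaining vertices of $X'$. Therefore at least $s'/2-2L$ of those vertices have all their neighbours in $Z$.

Process these vertices one at a time while building a graph $H$ on $Z$, initially without edges. If the current vertex has two neighbours that are not yet adjacent in $H$, add one such edge to $H$ and call the vertex *used*.

The graph $H$ is a minor of $B$, so it has no $K_k$ minor. In particular, at most $\kappa L$ vertices are used. The neighbourhood of every unused vertex is a complete subgraph of $H$, and so has size less than $k$. The number of unused vertices is at least
$$s/2-(2+\kappa)L\ \ge\ 4^\kappa LM .$$

Every nonempty subgraph of $H$ has a vertex of degree at most $2\kappa$. We can thus order $Z$ so that each vertex has at most $2\kappa$ later neighbours. Consequently $H$ has at most $4^\kappa|Z|+1\le4^\kappa L$ complete subgraphs, counting the empty one. Some $M$ unused vertices therefore have the same neighbourhood, which gives (C). ∎

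### 3.4 Reduction for Theorem 1

Assume that Possible President for $f$ has a polynomial-time algorithm. By fixing nominees one party at a time, we can also find a winning nomination whenever one exists. Using singleton parties, we can compute $f(T)$ for any tournament $T$. We show how to decide $(G,k)$ in FPT time.

**Initialization.** Apply Lemma 2 and let $M=|\Omega|$. Also compute, in polynomial time, an instance $\mathcal R\subseteq[N]^3$ of 3-Dimensional Matching that is solvable if and only if $G$ has a clique. We may assume that every $g\in[N]$ is the first coordinate of some triple, since otherwise the answer is "no".

Take $s$ from Lemma 4, build $T_{r,s}$, and find some $p\in f(T_{r,s})$. Fix $p$ and the sets $X_i,Y_i$ of Lemma 3 for the rest of the proof.

Call a tournament $T$ on $W$ *admissible* if $p\in f(T)$ and property (b) of Lemma 3 holds in $T$ for all $i$. In particular, $T_{r,s}$ is admissible.

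A *link* of $T$ is an arc $y\to x$ with $y\in Y_i$ and $x\in X_i$ for some $i$. The links between $Y_i$ and $X_i$ form a bipartite graph $B_i$. The *degree* of $x\in X_i$ means its degree in $B_i$.

**High-level description.** The algorithm works in rounds. Each round starts with an admissible tournament $T$ and applies Lemma 4 to every $B_i$. It then either decides whether $G$ has a clique, or produces an admissible tournament with fewer links.

**Candidates and parties.** All instances built from $T$ have the following form.

- There is a party $P_w$ for each $w\in W$. Every candidate is a *copy* of some vertex of $W$, its *original*.
- Unless stated otherwise, $P_w$ consists of a single copy of $w$. In particular, the distinguished party is $P_p=\{p\}$.
- Copies of the same vertex are compared arbitrarily.
- Copies of different vertices are compared as their originals are in $T$, except for certain *reversed pairs*. Each reversed pair consists of copies of the two ends of a link.

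Call a nomination *faithful* if it contains exactly one copy of each vertex and no reversed pair. Its tournament is isomorphic to $T$, so **$p$ wins under every faithful nomination.**

**Claim 1.** *Let $c$ be a copy of $x\in X_i$. Then $c\to p$. Moreover, if $p\to d\to c$, then $d$ is a copy of a neighbour of $x$ in $B_i$, and $\{c,d\}$ is not reversed.*

*Proof.* No pair containing $p$ is reversed. Hence $c\to p$, and the original $z$ of $d$ satisfies $p\to z$ in $T$. In particular, $z\ne x$.

Reversals only create arcs that point to copies of vertices in $Y_1\cup\dots\cup Y_r$. So the arc $d\to c$ comes from an arc $z\to x$ of $T$, and admissibility gives $z\in Y_i$. ∎

**Claim 2.** *Suppose that each candidate in each party $P_w$ is either a copy of $w$, or a copy of a vertex that lies in the same set $X_i$ as $w$ and has the same degree. Then any nomination that makes $p$ win and contains a reversed pair yields an admissible tournament with fewer links than $T$.*

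*Proof.* Rename the nominee of each $P_w$ as $w$. This gives a tournament $T'$ on $W$ with $p\in f(T')$.

The parties indexed by $X_i$ nominate copies of vertices in $X_i$, and a vertex $y\in Y_i$ has copies only in $P_y$. So $T'$ is admissible by Claim 1.

The degree of $x\in X_i$ in $T'$ equals the degree of its nominee's original in $T$, minus the number of reversed pairs that this nominee forms with other nominees. That original has the same degree as $x$ in $T$. Thus no degree increases, and at least one decreases. ∎

We now distinguish three cases.

**Case A: some $B_i$ yields a $K_k$ minor.** Let $Z_1,\dots,Z_k$ be its branch sets. For each $a\in[k]$ and $w\in Z_a$, let $P_w$ contain one copy $(w,u)$ of $w$ for every $u\in U_a$.

For a link between $y\in Z_a$ and $x\in Z_b$, reverse the pair $\{(y,u),(x,v)\}$ in either of these situations:

- $a=b$ and $u\ne v$;
- $a\ne b$ and $uv$ is not an edge of $G$.

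A clique $u_1,\dots,u_k$ gives a faithful nomination, in which $P_w$ nominates $(w,u_a)$ for each $w\in Z_a$.

Conversely, consider a nomination without reversed pairs. Since $Z_a$ is connected, all its nominees carry the same vertex $u_a$. Since any two branch sets are adjacent, $u_1,\dots,u_k$ is a clique.

**Case B: some $B_i$ yields cherries $(y_g;x_g,x'_g)$, $g\in[N]$.** Define the following parties.

- For $g\in[N]$, the party $P_{y_g}$ contains one copy of $y_g$ for each triple $(g,a,b)\in\mathcal R$.
- For $a\in[N]$, the party $P_{x_a}$ contains one copy of each of $x_1,\dots,x_N$.
- For $b\in[N]$, the party $P_{x'_b}$ contains one copy of each of $x'_1,\dots,x'_N$.

The candidate for $(g,a,b)$ forms a reversed pair with every copy of $x_g$ outside $P_{x_a}$, and with every copy of $x'_g$ outside $P_{x'_b}$.

Suppose that $G$ has a clique, so $\mathcal R$ has a solution. For each triple $(g,a,b)$ of that solution, let $P_{y_g}$ nominate the triple, let $P_{x_a}$ nominate its copy of $x_g$, and let $P_{x'_b}$ nominate its copy of $x'_g$. This nomination is faithful.

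Conversely, consider a nomination without reversed pairs. If $P_{x_a}$ nominates a copy of $x_g$, then the triple nominated by $P_{y_g}$ has second coordinate $a$. Hence the $N$ nominated triples use every value in the second coordinate. The same holds for the third coordinate, and it holds for the first by construction. So $\mathcal R$ is solvable and $G$ has a clique.

**Finishing Cases A and B.** In either case, run the algorithm for Possible President on the constructed instance.

- If $p$ cannot win, then there is no faithful nomination, so $G$ has no clique.
- If the winning nomination we find has no reversed pair, then $G$ has a clique.
- Otherwise Claim 2 applies, and we start a new round with fewer links.

**Case C: every $B_i$ yields outcome (C).** For each $i\in[r]$ we have distinct vertices $x_{i,\omega}\in X_i$, one for each $\omega\in\Omega$. They all have the same neighbourhood $H_i\subseteq Y_i$, where $|H_i|<k$. Define the following parties.

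- For $y\in H_i$, the party $P_y$ contains one copy $(y,S)$ of $y$ for each $S\in\mathcal F_i$.
- For $\omega\in\Omega$, each of the $r$ parties indexed by $x_{1,\omega},\dots,x_{r,\omega}$ contains one copy of each of these $r$ vertices. We call the first of these parties the *checker* of $\omega$.

For $y\in H_i$, the candidate $(y,S)$ forms a reversed pair with the checker's copy of $x_{i,\omega}$ exactly when $\omega\notin S$. We claim that $p$ can win if and only if $G$ has a clique.

*Direction "⇐".* By Lemma 2(i), there are sets $S_i\in\mathcal F_i$ that cover $\Omega$. Let every $P_y$ with $y\in H_i$ nominate $(y,S_i)$.

For each $\omega$, choose $i$ with $\omega\in S_i$, and let the checker nominate its copy of $x_{i,\omega}$. Let the other $r-1$ parties for $\omega$ nominate one copy each of the other $r-1$ vertices. This nomination is faithful, so $p$ wins.

*Direction "⇒".* Suppose that $p$ wins under some nomination. By Lemma 1, it is a king of the reduced tournament.

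Fix $\omega$, and let its checker nominate a copy $c$ of $x_{i,\omega}$. As $c\to p$, some nominee $d$ satisfies $p\to d\to c$. By Claim 1, we have $d=(y,S)$ with $y\in H_i$ and $\omega\in S$.

The nominated sets therefore cover $\Omega$, and at most $|H_i|<k$ of them come from $\mathcal F_i$. Lemma 2(ii) gives a clique.

Thus a single call decides $(G,k)$ in Case C.

**Running time.** The number of links decreases in every round except the last, so there are at most $|W|^2$ rounds. We have $|W|=36^rs\le\gamma(k)\,\nu^{c}$ for a computable function $\gamma$ and an absolute constant $c$. Each round takes FPT time.

Hence Multicolored Clique is fixed-parameter tractable, and FPT = W[1]. This proves Theorem 1. ∎

The proof uses $f$ only on tournaments, and it uses Pareto efficiency only through Lemma 1. It therefore applies to every tournament solution contained in the uncovered set.

## 4 Rules with fast algorithms

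We now prove Theorem 2. Both parts use the fact that among any $a\ge1$ candidates, someone is defeated by at most $(a-1)/2$ of them.

### 4.1 A Pareto-Efficient Rule

The following rule is a bounded-length version of the Banks set [2]. In an election with $t$ candidates, $f_1$ selects $p$ if there is a sequence $c_1,\dots,c_j=p$ with $j\le\log_2(t+1)$ such that

- each member defeats all earlier members, and
- no candidate defeats all members.

To see that a winner exists, repeatedly consider the candidates who defeat all members chosen so far. If there are $a\ge1$ of them, append one who is defeated by at most $(a-1)/2$ of them. Each step at least halves $a+1$, so the process stops within $\log_2(t+1)$ steps.

The rule is clearly majoritarian. If all voters prefer $x$ to $p$, then $x$ defeats $p$ and everyone whom $p$ defeats, so no such sequence ends in $p$. Hence $f_1$ is Pareto-efficient. A candidate who defeats all others must belong to the sequence and must come last, so $f_1$ is Condorcet-consistent.

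Now consider an instance with $m$ candidates and $t$ parties. Enumerate the $m^{O(\log t)}$ sequences of permitted length that use distinct parties, end in $P^\star$, and satisfy the first condition. Such a sequence satisfies the second condition in some nomination containing it exactly when every other party has a candidate who fails to defeat some member. This proves Theorem 2(a). ∎

### 4.2 A Smith-Consistent Rule

Write $a\succeq b$ if $b$ does not defeat $a$. For candidates $p$ and $d$, let $R(p,d)$ be the set of candidates who defeat both.

The rule $f_2$ selects $p$ if there is a candidate $d$ with $p\succeq d$, possibly $d=p$, such that each $x\in R(p,d)$ can be assigned its own candidate $z_x\notin R(p,d)$ with $z_x\succeq x$.

This rule is majoritarian. It is Smith-consistent because every $z\notin R(p,d)$ satisfies $p\succeq z$ or $d\succeq z$.

To see that a winner exists, choose $d$ with the smallest number $a$ of candidates defeating it. If $a=0$, take $p=d$. Otherwise choose $p$ among those $a$ candidates so that $|R(p,d)|\le(a-1)/2$. Every $x\in R(p,d)$ is defeated by at least $a$ candidates, and more than $|R(p,d)|$ of them lie outside $R(p,d)$. The candidates $z_x$ can therefore be chosen greedily.

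To solve Possible President, try all $p\in P^\star$ and all $d$ with $p\succeq d$, where $d=p$ or $d\notin P^\star$. Call one of the remaining parties *threatening* if it is contained in $R(p,d)$, and *safe* otherwise. Join a threatening party $Q$ to a safe party $Q'$ if some $x\in Q$ and some $z\in Q'\setminus R(p,d)$ satisfy $z\succeq x$.

A nomination in which $d$ certifies that $p$ wins gives a matching that covers all threatening parties. Conversely, given such a matching, let each matched pair of parties nominate its candidates $x$ and $z$. Let every unmatched safe party nominate a candidate outside $R(p,d)$. Then $p$ wins.

Polynomially many bipartite matching computations thus suffice. This proves Theorem 2(b). ∎

This rule also explains the role of Section 3.2. Matchings between opponents and intermediaries are easy to find, and the inequality $|X_i|>|Y_i|$ prevents a king from relying on them alone.

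## 5 Four voters and arbitrary rules

Maximin and Llull satisfy the condition of Theorem 3, since they select only undefeated candidates whenever there are any. Schulze's rule satisfies it because no beatpath leads to an undefeated candidate. The condition passes to every refinement of these rules, whatever tie-breaking it uses.

*Proof of Theorem 3.* We adapt the four-voter Maximin construction of [19]. Let $\psi$ be a 3-CNF formula with at least one clause.

**Candidates and parties.** Create

- a singleton party $\{h\}$;
- a singleton party $\{g\}$ for each clause $g$;
- for each variable, a party consisting of its two literals;
- a party $\{o,\bar o\}$ for each occurrence $o$ of a literal in a clause.

**Preferences.** The majority graph is the union of two forests of stars.

1. In the first, $h$ defeats every literal and every $\bar o$, and each $o$ defeats its clause.
2. In the second, each literal defeats its occurrences $o$, and every clause defeats $h$.

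Each forest is produced by two voters, with isolated candidates regarded as trivial stars. The two voters list the stars as consecutive blocks in opposite orders, and list the leaves of each star in opposite orders. Both put the centre first in an out-star and last in an in-star. They then agree exactly on the arcs of that forest.

**Queries.** For each directed path $Q$ that starts at $h$ and has between zero and three arcs, form an instance $I_Q$. In it, every party meeting $Q$ is reduced to its candidate on $Q$. The distinguished party is that of the last vertex of $Q$.

We claim that $\psi$ is satisfiable if and only if one of these polynomially many instances is a "yes"-instance.

*Direction "⇒".* Given a satisfying assignment, nominate the true literals and their occurrences, and nominate $\bar o$ for all other occurrences. Every nominee is then reachable from $h$ in at most three steps. Let $Q$ be such a path to a winner. The same reduced election arises in $I_Q$, which is therefore a "yes"-instance.

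*Direction "⇐".* Suppose that the last vertex $w$ of $Q$ wins under some nomination in $I_Q$. The candidates $w$ and $h$, the nominated literals, and the nominated candidates $\bar o$ are all defeated.

Any other nominee has a path to $h$, and hence to $w$. By the assumption on $f$, it cannot be undefeated. So every clause is defeated by a nominated occurrence, which is in turn defeated by its nominated literal. The nominated literals satisfy $\psi$. ∎

## 6 Conclusions and future research

Unless FPT = W[1], a rule based on the majority graph cannot combine Pareto efficiency with a polynomial-time nomination problem. Each of the two properties is attainable on its own, together with Condorcet-consistency.

Theorem 1 places no bound on the number of voters or on party size, and we do not know whether it remains true when these are constant. It is also open whether the exponent $O(\log t)$ in Section 4.1 is optimal.

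Finally, the unique-winner model calls for a further axiom. A tournament has a unique king only if it has a Condorcet winner, so the uncovered set is easy in that model when there are no ties. It would be interesting to find the weakest decisiveness requirement that restores hardness.
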